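# Free Boundary Problems for the Euler–Monge–Ampère Equations in General Domains: Well-posedness and the Incompressible Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free-boundary Euler–Monge–Ampère system is locally well posed in a bounded domain of any shape, provided that the initial potential satisfies the Taylor sign condition. The boundary and the velocity need only be $C^{1,\alpha}$ and the density $C^\alpha$. The Lagrangian solution depends analytically on the data in these same spaces. In a uniformly convex $C^2$ domain, the hypothesis holds for every density $\rho_0\ge1$ other than the constant $1$. For well-prepared data in an arbitrary smooth domain, the lifespan is uniform in the relaxation parameter $\delta$, and the solutions converge at the rate $\delta^2$ to a solution of the free-boundary incompressible Euler equations.

## 1. Introduction

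Consider a fluid which occupies a bounded connected domain $\Omega_t\subset\mathbb R^d$, $d\ge2$. Given $\delta>0$, we write $\varepsilon=\delta^2$ throughout. The density $\rho$, the velocity $v$ and the potential $q$ satisfy

$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \partial_tv+(v\cdot\nabla)v=\nabla q,\qquad \det(I+\varepsilon\nabla^2q)=\rho\quad\text{in }\Omega_t, \tag{1.1}$$

on the elliptic branch $I+\varepsilon\nabla^2q>0$. With $n$ the outer unit normal and $V_{\partial\Omega_t}$ the normal speed, the boundary conditions are

$$V_{\partial\Omega_t}=v\cdot n,\qquad q+\frac\varepsilon2|\nabla q|^2=0\quad\text{on }\partial\Omega_t. \tag{1.2}$$

For $\varepsilon=0$ these are the free-boundary incompressible Euler equations with pressure $-q$, and $\partial_nq>0$ is the Taylor sign condition. Fix $0<\alpha<1$.

**Definition 1.1.** Let $\Omega$ be of class $C^{1,\alpha}$ and $0<\rho\in C^\alpha(\overline\Omega)$. The pair $(\Omega,\rho)$ is *admissible* if some $q\in C^{2,\alpha}(\overline\Omega)$ satisfies

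$$\begin{cases}\det(I+\varepsilon\nabla^2q)=\rho,\quad I+\varepsilon\nabla^2q>0&\text{in }\overline\Omega,\\ q+\frac\varepsilon2|\nabla q|^2=0,\quad \partial_nq>0&\text{on }\partial\Omega.\end{cases} \tag{1.3}$$

The substitution $u=\varepsilon q$ shows that this notion does not depend on $\delta$.

### 1.1. Geometric Motivation

The system describes a configuration that is pulled toward the incompressible configurations by a spring of stiffness $\varepsilon^{-1}$; see [BL04] and [LL26, §1.1]. Our proofs keep both ends of the spring as unknowns.

Let $D$ be a smooth bounded reference domain with outer normal $N$. For $k\ge1$, let $\mathscr X^k$ be the set of pairs $(X,\mu)$, where $X\in C^{k,\alpha}(\overline D;\mathbb R^d)$ is an orientation-preserving embedding and $0<\mu\in C^{k-1,\alpha}(\overline D)$. Such a pair represents

$$\Omega=X(D),\qquad \rho=(\mu/\det\nabla X)\circ X^{-1}.$$

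Every $C^{k,\alpha}$ domain arises in this way, because its boundary is a graph over a nearby smooth hypersurface. Let $\mathscr U^k\subset\mathscr X^k$ consist of the pairs for which $(\Omega,\rho)$ is admissible. Put

$$F=(\nabla q)\circ X,\qquad \Phi=\Big(q+\frac\varepsilon2|\nabla q|^2\Big)\circ X,\qquad Z=X+\varepsilon F.$$

With the convention $(\nabla X)_{ia}=\partial_aX^i$, the two equations in (1.3) become

$$\nabla\Phi=(\nabla Z)^TF,\qquad \det\nabla Z=\mu\quad\text{in }D,\qquad \Phi=0\quad\text{on }\partial D. \tag{1.4}$$

Conversely, if $(\Phi,F)\in C^{k,\alpha}$ solves (1.4), then $q=(\Phi-\frac\varepsilon2|F|^2)\circ X^{-1}$ has gradient $F\circ X^{-1}$. It therefore lies in $C^{k+1,\alpha}(\overline\Omega)$ and solves the equations in (1.3). The system (1.4) is polynomial in all the unknowns and in $\varepsilon$.

A *solution of class $C^{k,\alpha}$* is a curve $X(t)$, of class $C^{1,1}$ with values in $C^{k,\alpha}$, such that $(X(t),\mu)\in\mathscr U^k$ and $\ddot X=F$, where $\mu$ is independent of time. With $v=\dot X\circ X^{-1}$, this is the Lagrangian form of (1.1)–(1.2).

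### 1.2. Related Work

The relaxation goes back to Brenier [Bre00] and Brenier and Loeper [BL04]. On the torus, Loeper [Loe05] proved convergence of strong solutions to incompressible Euler flow.

The problem (1.1)–(1.2) was formulated by Liu and Luo [LL26], whose work is the closest to ours. Their static theorem says that $(\Omega,\rho)$ is admissible if $\Omega$ is uniformly convex and $C^{2,\alpha}$, $\rho\in C^{1,\alpha}$, and $\min\rho>1$. For such data and $C^{2,\alpha}$ velocities they obtained local existence, uniqueness, and continuous dependence in $C^{2,\beta}$ for $\beta<\alpha$. Their lifespan depends on $\delta$, and they left the limit $\delta\to0$ open. We use their static theorem and their partial-transport approach in §2.3. The two-step regularity argument in §§2.1–2.2 is adapted from [LL26, §2.4]. The conormal form of the linearized boundary condition appears in [LL26, §3.3].

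For the local theory of the free-boundary Euler equations, see [Lin05, CS07, IPTT]. Lindblad and C. Luo [LL18] justified the incompressible limit for a liquid with a local equation of state. Our treatment of the motion as a Banach-space ODE follows Ebin and Marsden [EM70]. In §4 we use Alinhac's good unknown [Ali89], and energy and div–curl estimates modelled on [CL00, Lin05]. The oscillation of the density is a central feature of [Loe05].

### 1.3. Main Results

**Theorem 1.2 (Static problem).** *Problem (1.3) has at most one solution. The pair $(\Omega,\rho)$ is admissible in each of the following cases.*

1. *$\Omega$ is uniformly convex and $C^2$, $\rho\in C^\alpha(\overline\Omega)$, $\rho\ge1$, and $\rho\not\equiv1$.*
2. *$\Omega$ is any smooth domain and $\rho=1+\lambda\Delta q^0$, where $q^0\in C^\infty(\overline\Omega)$ satisfies $q^0=0<\partial_nq^0$ on $\partial\Omega$, and $\lambda>0$ is sufficiently small.*

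By Hopf's lemma, the second case includes $\rho=1+\lambda g$ for every smooth $g\ge0$, $g\not\equiv0$. It also includes densities that are below $1$ in part of the domain.

**Theorem 1.3 (Well-posedness).** *Let $k\ge1$. The set $\mathscr U^k$ is open. For $(X_0,\mu)\in\mathscr U^k$ and $V_0\in C^{k,\alpha}(\overline D;\mathbb R^d)$, there is a unique maximal solution of class $C^{k,\alpha}$ on an interval $[0,T_*)$ with $X(0)=X_0$ and $\dot X(0)=V_0$. It has the following properties.*

1. *$\partial\Omega_t\in C^{k,\alpha}$, $\rho_t\in C^{k-1,\alpha}$, $v_t\in C^{k,\alpha}$ and $q_t\in C^{k+1,\alpha}$, up to the boundary.*
2. *$T_*$ is lower semicontinuous in the data. For $t<T_*$, the map $(t,X_0,\mu,V_0)\mapsto(X,\dot X,\ddot X)(t)$ is real analytic with values in $C^{k,\alpha}$.*
3. *$T_*$ is the same as the lifespan in the class $C^{1,\alpha}$. If $T_*<\infty$, then*

$$\sup_{t<T_*}\Big\{\|\ddot X\|_{C^{1,\alpha}}+\sup_{z\ne z'}\frac{|z-z'|}{|X(t,z)-X(t,z')|}+\max_{\partial\Omega_t}\frac1{\partial_nq}\Big\}=\infty. \tag{1.5}$$

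The case $k=2$ covers all the data of [LL26] and gives continuous dependence at the endpoint $\beta=\alpha$. The case $k=1$ requires one derivative fewer.

For the singular limit, let $(v^0,q^0)$ be a smooth solution of the free-boundary incompressible Euler equations on $[0,T]$, starting from a smooth domain $\Omega_0$ with velocity $v_0$. We assume that its flow maps $Y(t)$ are embeddings of $\overline\Omega_0$, and that $\partial_nq^0>0$ on the free boundary for $0\le t\le T$. We write $\operatorname{tr}(\nabla v)^2=\partial_iv^j\partial_jv^i$.

**Theorem 1.4 (Uniform lifespan and incompressible limit).** *Let $s\ge d+5$ be an integer and $M>0$. There are $\delta_0,C>0$ with the following property. Suppose that $0<\delta\le\delta_0$, and that $\rho_0^\delta,v_0^\delta\in C^\infty(\overline\Omega_0)$ satisfy*

$$\|v_0^\delta-v_0\|_{H^s}\le M\delta^2,\qquad \big\|\rho_0^\delta-1-\delta^2\operatorname{tr}(\nabla v_0)^2\big\|_{H^s}\le M\delta^3. \tag{1.6}$$

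*Then $(\Omega_0,\rho_0^\delta)$ is admissible, and the solution with these data and $X(0)=\mathrm{Id}$ has $T_*>T$. On $[0,T]$,*

$$\|X\|_{H^s}+\|\dot X\|_{H^s}+\|\ddot X\|_{H^{s-1}}+\|\partial_t^3X\|_{H^{s-1}}\le C, \tag{1.7}$$

$$\|X-Y\|_{L^2}+\|\dot X-\dot Y\|_{L^2}+\delta\|\ddot X-\ddot Y\|_{L^2}\le C\delta^2. \tag{1.8}$$

The last result shows why hypotheses of this kind are needed.

**Proposition 1.5.**

1. *No pair $(\Omega,1)$ is admissible. Neither is the shell $\{1<|x|<2\}$ with a constant density $\rho\ge4^d$.*
2. *There are constants $\rho_0<1$, arbitrarily close to $1$, for which (1.1)–(1.2) has two different local solutions on the elliptic branch, with $q_t\in C^{3,\alpha}$, that start from rest in the unit ball.*
3. *Every admissible datum with zero velocity has $T_*\le\pi\delta/2$.*
4. *Theorem 1.4 becomes false if $M\delta^3$ is replaced by $M\delta^2$ in (1.6), even for admissible data.*

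Thus the lower bound $1$ in Theorem 1.2(1) is sharp, and admissibility can fail in a nonconvex domain even when $\min\rho>1$. Two questions are not settled here. One is whether Theorem 1.2(1) holds in all convex $C^{1,\alpha}$ domains, as [CT25] suggests. The other is the optimal exponent, between $2$ and $3$, in the density condition of (1.6).

## 2. Static Monge–Ampère Problems

Except in §2.4, we normalize $\varepsilon=1$ in this section and write

$$u=q,\qquad W=I+\nabla^2u,\qquad (W^{ij})=W^{-1},\qquad \psi=u+\tfrac12|\nabla u|^2 .$$

Wherever $u$ is $C^3$, differentiating $\log\det W=\log\rho$ gives

$$\nabla\psi=W\nabla u,\qquad W^{ij}\psi_{ij}=\Delta u+\nabla u\cdot\nabla\log\rho. \tag{2.1}$$

### 2.1. Uniqueness and the linear problem

Let $(a^{ij})$ be uniformly elliptic and $\beta\cdot n>0$. For $h\in C^2(\Omega)\cap C^1(\overline\Omega)$,

$$a^{ij}h_{ij}\ge0\ \text{ in }\Omega,\quad h+\beta\cdot\nabla h\le0\ \text{ on }\partial\Omega\quad\Longrightarrow\quad h\le0. \tag{2.2}$$

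Indeed, $h$ attains its maximum at a boundary point, and $\beta\cdot\nabla h\ge0$ there.

The difference of two solutions $u_1,u_2$ of (1.3) solves a homogeneous problem of this form, with $\beta=\frac12\nabla(u_1+u_2)$. This proves uniqueness. Taking $u_2=0$ in the same argument shows that $(\Omega,1)$ is not admissible.

**Lemma 2.1.** *Let $k\ge1$ and $\partial\Omega\in C^{k,\alpha}$. Let $a\in C^{k-1,\alpha}(\overline\Omega)$ be symmetric and positive definite, and let $\beta\in C^{k,\alpha}(\overline\Omega)$ satisfy $\beta\cdot n>0$. Then*

$$h\mapsto(a^{ij}h_{ij},\ h+\beta\cdot\nabla h)$$

*is an isomorphism from $C^{k+1,\alpha}(\overline\Omega)$ onto $C^{k-1,\alpha}(\overline\Omega)\times C^{k,\alpha}(\partial\Omega)$. For $k=1$, the norm of the inverse is controlled by the stated norms of $\Omega,a,\beta$ and by lower bounds for $a$ and $\beta\cdot n$.*

*Proof.* The case $k=1$ is the theorem of Lieberman [Lie87] and Safonov [Saf95].

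Let $k\ge2$ and $a^{ij}h_{ij}=g$. By induction $h\in C^{k,\alpha}(\overline\Omega)$, and $h\in C^{k+1,\alpha}$ in the interior. The function $w=h+\beta\cdot\nabla h$ satisfies

$$a^{ij}w_{ij}=g+\beta\cdot\nabla g-(\beta\cdot\nabla a^{ij})h_{ij}+2a^{ij}\beta^l_ih_{lj}+a^{ij}\beta^l_{ij}h_l\in C^{k-2,\alpha}(\overline\Omega).$$

Its boundary values are $C^{k,\alpha}$, so $w\in C^{k,\alpha}(\overline\Omega)$ by the Dirichlet theory [GT01, Ch. 6].

For $|\gamma|=k-1$, differentiate the equation and the definition of $w$. The function $h'=\partial^\gamma h$ then has $a^{ij}h'_{ij}\in C^\alpha(\overline\Omega)$ and $h'+\beta\cdot\nabla h'\in C^{1,\alpha}(\overline\Omega)$. The case $k=1$ and (2.2) give $h'\in C^{2,\alpha}(\overline\Omega)$. ∎

### 2.2. Higher regularity

**Lemma 2.2.** *If $k\ge1$ and $(X,\mu)\in\mathscr U^{k+1}$, then $u\in C^{k+2,\alpha}(\overline\Omega)$ and*

$$\|F\|_{C^{k+1,\alpha}}\le C\big(1+\|X\|_{C^{k+1,\alpha}}\big). \tag{2.3}$$

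*Here $C$ depends only on the $C^{k,\alpha}$ norms of $X,X^{-1},F,\mu$ and on lower bounds for $\mu$ and $\partial_nu$.*

*Proof.* By induction, starting from Definition 1.1, we may assume $u\in C^{k+1,\alpha}(\overline\Omega)$. Interior regularity gives $u\in C^{k+2,\alpha}(\Omega)$. Put $K=1+\|X\|_{C^{k+1,\alpha}}$, so that $\|\rho\|_{C^{k,\alpha}}\le CK$.

Pull the second identity in (2.1) back to $D$. We obtain a Dirichlet problem for $\psi\circ X$ whose leading coefficients are bounded in $C^{k-1,\alpha}$. Move the terms $(\psi_l\circ X)\nabla^2X^l$ to the right side, which then has $C^{k-1,\alpha}$ norm at most $CK$. Schauder's estimate bounds $\psi\circ X$, and hence $\psi$, by $CK$ in $C^{k+1,\alpha}$.

For $|\gamma|=k$, the function $h=\partial^\gamma u$ satisfies

$$W^{ij}h_{ij}=\partial^\gamma\log\rho+R,\qquad h+\nabla u\cdot\nabla h=\partial^\gamma\psi+R'.$$

Here $R$ involves at most $k+1$ derivatives of $u$, and $R'$ at most $k$. Thus $\|R\|_{C^\alpha}+\|R'\|_{C^{1,\alpha}}\le C$. The case $k=1$ of Lemma 2.1, together with (2.2), gives $\|u\|_{C^{k+2,\alpha}}\le CK$. Finally, $\nabla F=(\nabla^2u\circ X)\nabla X$ yields (2.3). ∎

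### 2.3. Convex domains

We use the following results on optimal partial transport, in the setting in which they are applied in [LL26, §§2.1, 2.3].

**Theorem 2.3** ([Fig10, Theorems 4.8, 4.10]; [CLW24, Theorem 1.1, the remark after it, and §§4–6]). *Let $\Omega,\rho$ be as in Theorem 1.2(1), and let $\mathbb B\supset\overline\Omega$ be a ball with $|\mathbb B|>\int\rho$. Among all couplings of $\rho\mathbf 1_\Omega$ with a density $\chi\le\mathbf 1_{\mathbb B}$, the quadratic cost has a unique minimizer. It is induced by a homeomorphism $\mathsf T:\overline\Omega\to\overline E$, where $E=\mathsf T(\Omega)$ is open and $\chi=\mathbf 1_E$. The inverse of $\mathsf T$ is the gradient of a convex function $\Theta$. If $\partial E\subset\mathbb B\setminus\overline\Omega$, then $\partial E\in C^{2,\alpha}$ and $\Theta\in C^{2,\alpha}(\overline E)$.*

The task is to separate $\partial E$ from $\overline\Omega$ without a gap between $\rho$ and $1$.

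*Proof of Theorem 1.2(1).* Choose smooth uniformly convex domains $\Omega_j$ decreasing to $\overline\Omega$. Choose uniformly bounded smooth densities $\rho_j>1$ on $\overline\Omega_j$, with $\rho_j\ge\rho$ and $\rho_j\to\rho$ uniformly on $\Omega$. By [LL26, Theorem 1.1], the pairs $(\Omega_j,\rho_j)$ are admissible. Let $u_j$ be their potentials.

*Step 1: uniform bounds.* The arithmetic–geometric mean inequality gives $\Delta u_j\ge d(\rho_j^{1/d}-1)>0$. In (2.1), the last term is linear in $\nabla\psi$. The strong maximum principle therefore yields $\psi_j<0$ in $\Omega_j$. This means $|\nabla u_j|<\sqrt{-2u_j}$, so

$$\sqrt{-2u_j}\ \text{ is 1-Lipschitz on }\overline\Omega_j. \tag{2.4}$$

Fix $x_0\in\Omega$. Applying (2.2) to $K|x-x_0|^2-K'-u_j$, with $K$ and then $K'$ large, gives $u_j\ge-C$. Hence $|\nabla u_j|\le C$.

Let $G$ solve $\Delta G=d(\rho^{1/d}-1)$ in $\Omega$, with $G=0$ on $\partial\Omega$. Since $\rho\ge1$ and $\rho\not\equiv1$, the maximum principle and Hopf's lemma give

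$$u_j\le G\le-c_1\operatorname{dist}(\cdot,\partial\Omega)\quad\text{in }\Omega.$$

For small $r$, every point of $\overline\Omega$ lies within distance $r$ of a point of $\Omega$ at distance at least $r$ from $\partial\Omega$. By (2.4), $\sqrt{-2u_j}\ge\sqrt{2c_1r}-r$ on $\overline\Omega$. Fixing $r$ small, we obtain

$$u_j\le-c<0\quad\text{on }\overline\Omega. \tag{2.5}$$

*Step 2: the transport image.* Set $\mathsf T_j=\mathrm{Id}+\nabla u_j$ and

$$\varphi_j(y)=\min_{x\in\overline\Omega_j}\Big\{u_j(x)+\tfrac12|x-y|^2\Big\}.$$

The function being minimized is convex in $x$, with gradient $\mathsf T_j(x)-y$. If $y=\mathsf T_j(x)$ with $x\in\Omega_j$, then $\varphi_j(y)=\psi_j(x)<0$. Otherwise the minimum is attained at a boundary point $x$, where $y=\mathsf T_j(x)+\lambda n$ for some $\lambda\ge0$. In that case

$$\varphi_j(y)=\tfrac12|\nabla u_j+\lambda n|^2-\tfrac12|\nabla u_j|^2\ge0.$$

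Thus $\mathsf T_j$ transports $\rho_j\mathbf 1_{\Omega_j}$ to the indicator of $\{\varphi_j<0\}$.

Along a subsequence, $u_j\to u$ uniformly on $\overline\Omega$, and $\nabla u_j\to\nabla u$ almost everywhere by semiconvexity. Also $\varphi_j\to\varphi$ locally uniformly, where $\varphi$ is defined from $u$ and $\Omega$ by the same formula. By (2.5), $\varphi\le-c$ on $\overline\Omega$.

At a point of differentiability, $\nabla\varphi(y)=y-x$ for some $x\in\overline\Omega$. So $\nabla\varphi\ne0$ almost everywhere on $\{\varphi=0\}$, which forces this set to be null. Consequently $\mathsf T=\mathrm{Id}+\nabla u$ transports $\rho\mathbf 1_\Omega$ to $\mathbf 1_U$, where $U=\{\varphi<0\}$ is bounded, open, and contains $\overline\Omega$.

*Step 3: regularity.* Every coupling $\gamma$ of $\rho\mathbf 1_\Omega$ with a density $\chi\le1$ satisfies

$$\frac12\int|x-y|^2\,d\gamma\ge\int\varphi\chi-\int_\Omega u\rho\ge\int_U\varphi-\int_\Omega u\rho,$$

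and equality holds for $\mathsf T$. Hence $\mathsf T$ is the map of Theorem 2.3 for a ball $\mathbb B\supset\overline U$, and $\overline E=\overline U$.

By invariance of domain, $\mathsf T^{-1}$ sends interior points of $\overline E$ into $\Omega$. So $U\subset E$, and therefore

$$\partial E\subset\{\varphi=0\}\subset\mathbb B\setminus\overline\Omega.$$

Theorem 2.3 gives $\Theta\in C^{2,\alpha}(\overline E)$. Since $\det\nabla^2\Theta=1/\rho(\nabla\Theta)$, inversion gives $u\in C^{2,\alpha}(\overline\Omega)$, $W>0$ and $\det W=\rho$.

Finally, $\psi=\varphi\circ\mathsf T$ is nonpositive and vanishes on $\partial\Omega$. There $W\nabla u=\nabla\psi=\kappa n$ with $\kappa\ge0$. Moreover $|\nabla u|^2=-2u\ge2c$, so $\kappa>0$. Hence $\partial_nu=\kappa\,W^{-1}n\cdot n>0$. ∎

### 2.4. Densities close to one

Let $\Omega$ and $q^0$ be as in Theorem 1.2(2), and put $a=\partial_nq^0>0$. For $0<\varepsilon\le1$ and integers $l\ge2$, the problem

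$$\Delta h=g\ \text{ in }\Omega,\qquad h+\varepsilon a\,\partial_nh=\gamma_1+\varepsilon\gamma_2\ \text{ on }\partial\Omega$$

has a unique solution. Uniformly in $\varepsilon$,

$$\|h\|_{H^l}\le C\big(\|g\|_{H^{l-2}}+\|\gamma_1\|_{H^{l-1/2}(\partial\Omega)}+\|\gamma_2\|_{H^{l-3/2}(\partial\Omega)}\big). \tag{2.6}$$

To see this, subtract the zero-Dirichlet solution for $g$, which only modifies $\gamma_2$. It remains to invert $1+\varepsilon a\Lambda$, where $\Lambda$ is the Dirichlet-to-Neumann operator. The operator $a\Lambda$ is elliptic of order one, and it is self-adjoint and nonnegative in $L^2(\partial\Omega,dS/a)$. Hence $\|(1+a\Lambda)^t\cdot\|_{L^2}$ is equivalent to the $H^t(\partial\Omega)$ norm for $t\ge0$. Now (2.6) follows from the spectral theorem, because $1+\varepsilon\lambda\ge\max\{1,\varepsilon(1+\lambda)\}$ for $\lambda\ge0$.

**Lemma 2.4.** *Let $s>d/2+1$ be an integer, and suppose that $\|\rho-1-\varepsilon\Delta q^0\|_{H^s}\le M\delta^3$. For small $\delta$, the pair $(\Omega,\rho)$ is admissible and $\|q-q^0\|_{H^{s+2}}\le C\delta$.*

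*Proof.* Write $\det(I+\varepsilon H)=1+\varepsilon\operatorname{tr}H+\varepsilon^2P(\varepsilon,H)$, with $P$ a polynomial. For $h=q-q^0$, the equations in (1.3) take the form above, with

$$g=\frac{\rho-1}\varepsilon-\Delta q^0-\varepsilon P(\varepsilon,\nabla^2q^0+\nabla^2h),\qquad \gamma_1=-\frac\varepsilon2a^2,\qquad \gamma_2=-\frac12|\nabla h|^2.$$

By (2.6) with $l=s+2$, the solution operator maps the ball $\|h\|_{H^{s+2}}\le K\delta$ into itself, for a suitable $K$ and small $\delta$. Its Lipschitz constant there is $O(\delta)$. The fixed point is $C^3$-close to $q^0$, so it satisfies the inequalities in (1.3). ∎

Taking $\varepsilon=\lambda$ proves Theorem 1.2(2).

### 2.5. Obstructions

Suppose that the shell in Proposition 1.5(1) were admissible. By uniqueness, $u$ is radial. Put $R(r)=r+u'(r)$. Ellipticity gives $R>0$ and $R'>0$. The equation gives $R(2)^d-R(1)^d=\rho(2^d-1)$, so $R(2)>4$. Then

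$$0=\psi(2)-\psi(1)=\int_1^2(R-r)R'\,dr\ge\big(R(2)-R(1)\big)\Big(\frac{R(2)+R(1)}2-2\Big)>0,$$

a contradiction. This completes the proof of Proposition 1.5(1).

Next let $\Omega$ be the unit ball and $\rho=m^d$ with $0<m<1$. The function $u_m=\frac{m-1}2(|x|^2-m)$ solves the two equations in (1.3) on the elliptic branch. So does $u_m+h$, if $h$ is small and

$$\Big(\det(mI+\nabla^2h)-m^d,\ \big(h+(m-1)\partial_rh+\tfrac12|\nabla h|^2\big)\big|_{\partial\Omega}\Big)=0.$$

Consider this equation for $O(d-1)$-invariant $h\in C^{3,\alpha}$. The linearization at $h=0$ is $(m^{d-1}\Delta h,\ h+(m-1)\partial_rh)$, which is Fredholm of index zero. At $m=1-1/j$ with $j\ge2$, its kernel is spanned by the zonal harmonic polynomial $h_j$ of degree $j$.

The $m$-derivative of the linearization sends $h_j$ to $(0,jh_j)$. This is not in the range, as one sees by integrating the boundary equation against $h_j$. The Crandall–Rabinowitz theorem [CR71] therefore gives small nonzero solutions $h$, with $m$ arbitrarily close to $1-1/j$. So there are constant densities, arbitrarily close to $1$, with two different elliptic potentials.

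## 3. Well-posedness of Dynamical Problems

### 3.1. Technical Preliminaries

Let $\mathscr Z^k$ be the Banach space of one-forms $\omega\in C^{k-1,\alpha}(\overline D)$ whose distributional exterior derivative also belongs to $C^{k-1,\alpha}(\overline D)$.

**Lemma 3.1.** *Let $X$ be a $C^{k,\alpha}$ embedding and $\omega\in\mathscr Z^k$. The push-forward of $\omega$ to $\Omega=X(D)$ can be written as $\nabla\chi+w$, with $\chi,w\in C^{k,\alpha}(\overline\Omega)$.*

*Proof.* Use collar coordinates $(\sigma,t)$ near $\partial D$, with $t>0$ inside, and let $r_j(\sigma,t)=(\sigma,-jt)$. Extend $\omega$ to small $t<0$ by $\sum_{j=1}^{k+1}c_jr_j^*\omega$, where $\sum_jc_j(-j)^l=1$ for $0\le l\le k$. The extension is $C^{k-1,\alpha}$. It commutes with the exterior derivative, since the extended form has no jump across $\partial D$.

Extend $X$ to a $C^{k,\alpha}$ diffeomorphism of a neighborhood of $\overline D$, push forward, and cut off. The result is a compactly supported field $\tilde\omega$ which belongs, together with its curl, to $C^{k-1,\alpha}(\mathbb R^d)$. With $\Delta^{-1}$ the Newtonian potential,

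$$\tilde\omega_i=\partial_i\big(\operatorname{div}\Delta^{-1}\tilde\omega\big)+\partial_j\Delta^{-1}(\partial_j\tilde\omega_i-\partial_i\tilde\omega_j).$$

This is the required decomposition. ∎

**Lemma 3.2 (Analyticity of the force).** *The set $\mathscr U^k$ is open, and $(X,\mu)\mapsto(\Phi,F)\in C^{k,\alpha}$ is real analytic on it.*

*Proof.* For $(\Phi,F)\in C^{k,\alpha}$ with $\Phi|_{\partial D}=0$, define

$$\mathcal G(\Phi,F;X,\mu)=\big(\mathrm d\Phi-F\cdot\mathrm dZ,\ \det\nabla Z-\mu\big),\qquad Z=X+\varepsilon F.$$

Since $\mathrm d(F\cdot\mathrm dZ)=\mathrm dF^i\wedge\mathrm dZ^i$, this is a continuous polynomial map into $\mathscr Z^k\times C^{k-1,\alpha}$. Its zeros are the solutions of (1.4). By Lemma 2.2, every point of $\mathscr U^k$ provides such a zero.

Let $(\Phi',F')$ be a variation at this zero, and put $Q'=\Phi'-\varepsilon F\cdot F'$. The first component of the derivative of $\mathcal G$ is $\mathrm dQ'-F'\cdot\mathrm dX$. After transfer to $\Omega$, inverting the derivative means solving

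$$\nabla Q'-F'=\nabla\chi+w,\qquad \operatorname{cof}W:\nabla F'=g,\qquad (Q'+\varepsilon\nabla q\cdot F')|_{\partial\Omega}=0.$$

Here $W=I+\varepsilon\nabla^2q$, $g\in C^{k-1,\alpha}$, and $\chi,w$ come from Lemma 3.1. The first equation says that $F'=\nabla h-w$ with $h=Q'-\chi\in C^{k+1,\alpha}$. The other two become

$$\operatorname{cof}W:\nabla^2h=g+\operatorname{cof}W:\nabla w,\qquad h+\varepsilon\nabla q\cdot\nabla h=\varepsilon\nabla q\cdot w-\chi\ \text{ on }\partial\Omega.$$

This problem is uniquely solvable by Lemma 2.1, so the derivative is an isomorphism.

The analytic implicit function theorem gives a local branch of solutions of (1.4). The inequalities in (1.3) persist along it. By uniqueness, the branch consists of the admissible potentials. ∎

### 3.2. Construction and Continuation of Solutions

*Proof of Theorem 1.3.* By Lemma 3.2, $\ddot X=F[X,\mu]$ is an analytic ODE on an open subset of a Banach space. This gives existence, uniqueness and (2). Assertion (1) follows from Lemma 2.2.

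Let $T_k$ be the lifespan in the class $C^{k,\alpha}$, and suppose that the data are of class $k+1$ with $T_{k+1}<T_k$. On $[0,T_{k+1}]$ the solution stays in a compact subset of $\mathscr U^k$, so (2.3) holds with a fixed constant. Gronwall's inequality bounds $\ddot X$ in $C^{k+1,\alpha}$. Hence $(X,\dot X)$ converges in that space as $t\uparrow T_{k+1}$. The limit is admissible, so the solution continues, which is a contradiction. Thus all the lifespans equal $T_1$.

Now suppose that $T_1<\infty$ and that the supremum in (1.5) is finite. Then $(X,\dot X)$ converges in $C^{1,\alpha}$ as $t\uparrow T_1$, and the limit of $X$ is an embedding. By (1.4), $(\Phi,F)$ is bounded in $C^{1,\alpha}$. A subsequence converges in $C^1$ to a $C^{1,\alpha}$ solution of (1.4).

In the limit, $W\ge0$ and $\det W=\rho>0$, so $W>0$. The Taylor condition persists by assumption. The limit therefore lies in $\mathscr U^1$, and the solution continues. This contradiction proves (1.5). ∎

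### 3.3. Solutions Starting from Rest

If $(\Phi_0,F_0)$ solves (1.4) at $X_0$, then

$$X(t)=Z_0-\varepsilon\cos(t/\delta)F_0,\qquad (\Phi,F)=\cos(t/\delta)\,(\Phi_0,F_0)$$

solves (1.4) with $Z\equiv Z_0$. It also satisfies $\ddot X=F$ and $\dot X(0)=0$. For small $t$, the map $X(t)$ is an embedding and the ellipticity is preserved.

Applied to the two potentials of §2.5, this proves Proposition 1.5(2). For an admissible datum, the formula gives the solution of Theorem 1.3 for small $t$, and hence on $[0,T_*)$ by analyticity. Since $F=0$ at $t=\pi\delta/2$, Proposition 1.5(3) follows.

## 4. The Incompressible Limit

In this section $D=\Omega_0$, $X(0)=\mathrm{Id}$ and $\mu=\rho_0^\delta$. We write $\|\cdot\|_k$ for the $H^k(D)$ norm and $\|\cdot\|$ for the $L^2$ norm. Constants depend on $s,M,T$ and the Euler solution, but not on $\delta$, which is assumed small. Products and compositions are estimated by the Gagliardo–Nirenberg and Moser inequalities.

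The Euler quantities $F^0=\ddot Y$ and $\Phi^0=q^0\circ Y$ solve (1.4) with $\varepsilon=0$ and $\mu=1$. Also $\Delta q^0=\operatorname{tr}(\nabla v^0)^2$. The norm to be controlled is

$$\mathcal N=1+\|X\|_s+\|\dot X\|_s+\|F\|_{s-1}+\|\dot F\|_{s-1}+\delta\|F\|_s+\varepsilon\|\dot F\|_s.$$

Note that $\|Z\|_s+\|\dot Z\|_s\le C\mathcal N$.

### 4.1. Initial Data and the Bootstrap

By Lemma 2.4, the data are admissible and

$$\|F(0)-F^0(0)\|_{s+1}\le C\delta. \tag{4.1}$$

Theorem 1.3 provides a solution which is smooth in $(t,z)$. At $t=0$, the function $h=\partial_tq$ satisfies

$$\operatorname{cof}W:\nabla^2h=-\varepsilon^{-1}\operatorname{div}(\rho_0^\delta v_0^\delta),\qquad h+\varepsilon\nabla q\cdot\nabla h=-v_0^\delta\cdot W\nabla q\ \text{ on }\partial D.$$

By (1.6), the right sides are bounded in $H^{s-1}(D)$ and $H^{s-1/2}(\partial D)$, respectively. The operator is an $O(\delta)$ perturbation of the one in (2.6).

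Using (2.6) with $l=s$ and the boundary datum as $\gamma_1$ gives $\|h\|_s\le C$. Using it with $l=s+1$ and the boundary datum as $\varepsilon\gamma_2$ gives $\varepsilon\|h\|_{s+1}\le C$. Since $\dot F(0)=\nabla h+\nabla^2q\,v_0^\delta$, we obtain $\mathcal N(0)\le C$.

Put $\ell=\lfloor d/2\rfloor+3$, so that $H^\ell\subset C^2$ and $\ell+1\le s-2$. We work on an interval $[0,T']\subset[0,T]\cap[0,T_*)$ on which

$$\|X-Y\|_{\ell+1}+\|\dot X-\dot Y\|_{\ell+1}+\|F-F^0\|_{\ell+1}\le c_0,\qquad \varepsilon\mathcal N\le1. \tag{4.2}$$

Fix $c_0$ so small that (4.2) forces $X$ to be uniformly bi-Lipschitz and gives positive lower bounds for $\partial_nq$ and for

$$b:=\partial_N\Phi=N\cdot(\nabla Z)^TF.$$

We shall prove (1.7) and (1.8) on $[0,T']$, with constants independent of $T'$.

### 4.2. The Density Oscillator

Introduce the matrices

$$A=\nabla X,\qquad B=\nabla Z,\qquad S=\dot AA^{-1},\qquad H=\ddot AA^{-1},\qquad W=I+\varepsilon H=BA^{-1}.$$

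Thus $S=\nabla v\circ X$, the matrix $H=\nabla^2q\circ X$ is symmetric, and $\dot S=H-S^2$. Put

$$r=\varepsilon^{-1}\log\det W=\varepsilon^{-1}\log(\mu/\det A),\qquad f=\operatorname{tr}S^2,\qquad \vartheta=r-f.$$

Taylor expansion gives

$$\operatorname{tr}H=r+\varepsilon g_1,\qquad \operatorname{tr}(HW^{-1})=r+\varepsilon g_2, \tag{4.3}$$

where $g_1,g_2$ are smooth functions of $(\varepsilon,H)$, including at $\varepsilon=0$. Since $\varepsilon\dot r=-\operatorname{tr}S$, we have the exact equations

$$\varepsilon\ddot r+r=f-\varepsilon g_1,\qquad \varepsilon\ddot\vartheta+\vartheta=-\varepsilon(\ddot f+g_1). \tag{4.4}$$

Here $\dot f=2\operatorname{tr}(SH-S^3)$ and $\dot H=\nabla\dot F\,A^{-1}-HS$. In particular, $\ddot f$ is affine in $\nabla\dot F$.

By (1.6), the functions $r$, $\dot r$ and $\vartheta/\delta$ are bounded in $H^{s-1}$ at $t=0$. The energy inequality for the harmonic oscillator gives

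$$\delta\|r\|_{s-1}+\varepsilon\|\dot r\|_{s-1}\le C+C\int_0^t\|f-\varepsilon g_1\|_{s-1}, \tag{4.5}$$

$$\|\dot\vartheta\|_k\le C+C\int_0^t\|\ddot f+g_1\|_k\qquad(k\le s-2). \tag{4.6}$$

To recover $\dot F$ from $\dot r$, set $\mathsf a=\mu B^{-1}B^{-T}$. By (1.4) and Piola's identity, $\operatorname{div}(\mathsf a\nabla\Phi)=\mu\operatorname{tr}(HW^{-1})$. Hence

$$\operatorname{div}(\mathsf a\nabla\dot\Phi)=\mu(\dot r+\varepsilon\dot g_2)-\operatorname{div}(\dot{\mathsf a}\nabla\Phi),\qquad \dot\Phi|_{\partial D}=0,\qquad \dot F=B^{-T}(\nabla\dot\Phi-\dot B^TF). \tag{4.7}$$

Under (4.2), $\mathsf a$ is uniformly elliptic and bounded in $C^2$. The standard Dirichlet estimate then reads

$$\|\dot\Phi\|_{k+1}\le C\big(\|\operatorname{div}(\mathsf a\nabla\dot\Phi)\|_{k-1}+\|\mathsf a\|_k\|\nabla\dot\Phi\|_{L^\infty}\big). \tag{4.8}$$

Take $k=\ell$ first. By (4.2), the matrices $B,\dot B,S,H$ and $\varepsilon\dot H$ are bounded in $H^\ell$. The last term of (4.8) can be removed by interpolation and the $H^1$ estimate for $\dot\Phi$. Thus

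$$\|\dot F\|_\ell\le C(1+\|\dot\vartheta\|_{\ell-1}),\qquad \|\ddot f+g_1\|_{\ell-1}\le C(1+\|\dot F\|_\ell).$$

Both bounds are linear, so (4.6) and Gronwall's inequality give $\|\dot F\|_\ell\le C$. In particular,

$$\|X\|_{C^2}+\|\dot X\|_{C^2}+\|F\|_{C^2}+\|\dot F\|_{C^2}\le C\quad\text{on }[0,T']. \tag{4.9}$$

Because of (4.9), all the high-order estimates below are linear in $\mathcal N$.

### 4.3. The Linearized Energy

Let $\xi,\phi$ be smooth vector fields, let $p$ be a smooth function, and put $\eta=\xi+\varepsilon\phi$. Suppose that

$$\begin{gathered}\ddot\xi=\phi+R_0,\qquad B^T\phi=\nabla p+(\nabla F)^T\eta+R_1,\qquad \operatorname{div}(\mu B^{-1}\eta)=R_2\quad\text{in }D,\\ p=-F\cdot\eta\quad\text{on }\partial D.\end{gathered} \tag{4.10}$$

Define

$$\hat\xi=A^{-1}\xi,\qquad \hat\eta=B^{-1}\eta,\qquad \sigma=\nabla p+R_1,\qquad G=(A^TWA)^{-1}.$$

The matrix $G$ is symmetric and uniformly positive. The energy is

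$$\mathcal E^2=\int_D\mu\Big(|\xi|^2+|A\dot{\hat\xi}|^2+\varepsilon\,G\sigma\cdot\sigma\Big)+\int_{\partial D}\mu b\,(\hat\eta\cdot N)^2 .$$

**Lemma 4.1.** *One has $\|\xi\|+\|\dot\xi\|+\|\eta\|+\delta\|\phi\|\le C\mathcal E$, and*

$$\frac{d}{dt}\mathcal E^2\le C\Big(\mathcal E^2+\|R_0\|\mathcal E+\|R_1\|(\mathcal E+\|\dot\eta\|)+\|p\|\,\|\dot R_2\|\Big), \tag{4.11}$$

$$\varepsilon^2\|\dot\phi\|^2\le C\Big(\mathcal E^2+\varepsilon^2\|\dot R_1\|^2+\varepsilon\|\dot p\|\,\|\dot R_2\|\Big). \tag{4.12}$$

*Proof.* Since $B=A+\varepsilon\nabla F$ and $(\nabla F)^T=A^TH$, the second equation of (4.10) gives

$$\phi=H\xi+A^{-T}\sigma,\qquad \hat\eta=\hat\xi+\varepsilon G\sigma. \tag{4.13}$$

Put $w=A\dot{\hat\xi}=\dot\xi-S\xi$. The first assertion is now immediate. Differentiating $w$, we find

$$\dot w+Sw=A^{-T}\sigma+R_0 .$$

On $\partial D$ we have $B^TF=\nabla\Phi=bN$, and so $p=-b\,\hat\eta\cdot N$.

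Multiplying the equation for $w$ by $\mu w$ gives

$$\frac12\frac d{dt}\int_D\mu|w|^2=\int_D\mu\,\sigma\cdot\dot{\hat\xi}+O\big(\mathcal E^2+\|R_0\|\mathcal E\big).$$

Insert $\dot{\hat\xi}=\dot{\hat\eta}-\varepsilon\partial_t(G\sigma)$, and integrate by parts using $\operatorname{div}(\mu\dot{\hat\eta})=\dot R_2$. The result is

$$\begin{aligned}\int_D\mu\,\sigma\cdot\dot{\hat\xi}={}&\int_D\big(\mu R_1\cdot\dot{\hat\eta}-p\dot R_2\big)-\frac12\frac d{dt}\Big[\varepsilon\int_D\mu\,G\sigma\cdot\sigma+\int_{\partial D}\mu b(\hat\eta\cdot N)^2\Big]\\&-\frac\varepsilon2\int_D\mu\,\dot G\sigma\cdot\sigma+\frac12\int_{\partial D}\mu\dot b\,(\hat\eta\cdot N)^2 .\end{aligned}$$

By (4.9), $\dot G$ and $\dot b$ are bounded. This proves (4.11).

For (4.12), differentiate the second identity of (4.13) in time and test with $\varepsilon\mu\dot\sigma$. This gives

$$c\,\varepsilon^2\|\dot\sigma\|^2\le C\varepsilon\|\dot\sigma\|\mathcal E+\varepsilon\int_D\big(\mu\dot R_1\cdot\dot{\hat\eta}-\dot p\dot R_2\big)+\varepsilon\int_{\partial D}\mu\dot p\,\dot{\hat\eta}\cdot N .$$

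On the boundary,

$$\dot p\,\dot{\hat\eta}\cdot N=-b(\dot{\hat\eta}\cdot N)^2-\dot b\,(\hat\eta\cdot N)(\dot{\hat\eta}\cdot N)\le C(\hat\eta\cdot N)^2.$$

By (4.13), both $\|\dot{\hat\eta}\|$ and $\varepsilon\|\dot\phi\|$ are at most $C(\mathcal E+\varepsilon\|\dot\sigma\|)$. Young's inequality now yields (4.12). ∎

### 4.4. Uniform Estimates

Let $\varrho$ be a smooth defining function of $D$, and let $\mathcal T$ consist of the vector fields $\varrho\,\partial_i$ and $\varrho_i\partial_j-\varrho_j\partial_i$. They are tangent to $\partial D$. At each point of $\overline D$ they span a subspace of codimension at most one. The letter $\mathcal D$ will denote a product of $s$ of these fields.

**Tangential derivatives.** Take

$$\xi=\mathcal DX,\qquad \phi=\mathcal DF,\qquad \eta=\mathcal DZ,\qquad p=\mathcal D\Phi-F\cdot\mathcal DZ.$$

Applying $\mathcal D$ to (1.4) gives (4.10), with $R_0=0$ and

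$$R_1=[\mathcal D,\nabla]\Phi-([\mathcal D,\nabla]Z)^TF-\sum(\mathcal D'B)^T\mathcal D''F,\qquad R_2=\mathcal D\mu-\operatorname{cof}B:[\mathcal D,\nabla]Z-\Sigma.$$

The sum in $R_1$ runs over the splittings of $\mathcal D$ into two factors of positive order. The term $\Sigma$ collects the products in the Leibniz expansion of $\mathcal D\det B$ in which at least two entries of $B$ are differentiated.

The term $\mathcal D\mu$ disappears in $\dot R_2$. Also $\|\Phi\|_s+\|\dot\Phi\|_s\le C\mathcal N$, by (1.4). The product estimates and (4.9) therefore give

$$\|R_1\|+\|\dot R_1\|+\|\dot R_2\|+\|p\|+\|\dot p\|+\|\dot\eta\|\le C\mathcal N.$$

Let $\mathcal E_{\mathcal D}$ be the corresponding energy. It is bounded at $t=0$ by (1.6), (4.1) and (4.13). Lemma 4.1 yields

$$\frac d{dt}\mathcal E_{\mathcal D}^2\le C(\mathcal E_{\mathcal D}^2+\mathcal N^2), \tag{4.14}$$

$$\|\mathcal D\dot X\|+\delta\|\mathcal DF\|\le C\mathcal E_{\mathcal D},\qquad \varepsilon\|\mathcal D\dot F\|\le C(\mathcal E_{\mathcal D}+\delta\mathcal N). \tag{4.15}$$

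Now define

$$\mathcal H=1+\|X\|_s+\|\dot X\|_{s-1}+\|F\|_{s-1}+\sum_{\mathcal D}\mathcal E_{\mathcal D}+\delta\|r\|_{s-1}+\varepsilon\|\dot r\|_{s-1}+\|\dot\vartheta\|_{s-2}.$$

We have $\|f-\varepsilon g_1\|_{s-1}+\|\ddot f+g_1\|_{s-2}\le C\mathcal N$. So (4.5), (4.6), (4.14) and integration in time give

$$\mathcal H(t)^2\le C+C\int_0^t\mathcal N^2. \tag{4.16}$$

It remains to prove that $\mathcal N\le C\mathcal H$.

**Normal derivatives.** For a vector field $w$, let $\operatorname{div}_Xw$ and $\operatorname{curl}_Xw$ be the trace and the antisymmetric part of $\nabla w\,A^{-1}$. A symmetric traceless matrix of rank at most one vanishes. By compactness, it follows that

$$|\nabla w|\le C\Big(|\operatorname{div}_Xw|+|\operatorname{curl}_Xw|+\sum_{\tau\in\mathcal T}|\tau w|\Big).$$

Apply this to $\partial^\gamma\tau_1\cdots\tau_jw$ with $|\gamma|+j=s-1$, successively for $j=0,\dots,s-1$. Each application trades one ordinary derivative for a tangential one. Estimating the commutators, we obtain

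$$\|w\|_s\le C\Big(\sum_{\mathcal D}\|\mathcal Dw\|+\|\operatorname{div}_Xw\|_{s-1}+\|\operatorname{curl}_Xw\|_{s-1}+\|w\|_{s-1}+\|\nabla w\|_{L^\infty}(1+\|X\|_s)\Big).$$

We use this estimate for three fields.

- For $w=\dot X$, the divergence is $-\varepsilon\dot r$. The matrix $A^T(S-S^T)A$ is independent of time, because $H$ is symmetric. So the curl has $H^{s-1}$ norm at most $C(1+\|X\|_s)$.
- For $w=\delta F$, the curl vanishes and the divergence is $\delta r+\delta\varepsilon g_1$. Here $\delta\varepsilon\|g_1\|_{s-1}\le C\varepsilon\mathcal N$.
- For $w=\varepsilon\dot F$, we have $\nabla w\,A^{-1}=\varepsilon\dot H+\varepsilon HS$. The matrix $\varepsilon\dot H$ is symmetric with trace $\varepsilon\dot r+\varepsilon^2\dot g_1$. Moreover $\varepsilon^2\|\dot g_1\|_{s-1}+\varepsilon\|HS\|_{s-1}+\|w\|_{s-1}\le C\delta\mathcal N$.

Together with (4.15), these give

$$\|\dot X\|_s+\delta\|F\|_s+\varepsilon\|\dot F\|_s\le C(\mathcal H+\delta\mathcal N).$$

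The same bound then holds for $\|Z\|_s+\|\dot Z\|_s$.

Finally, apply (4.7) and (4.8) with $k=s-1$. We have $\|\dot r\|_{s-2}\le\|\dot\vartheta\|_{s-2}+\|\dot f\|_{s-2}\le C\mathcal H$ and $\varepsilon\|\dot g_2\|_{s-2}\le C\varepsilon\mathcal N$. Hence

$$\|\dot F\|_{s-1}\le C\big(\mathcal H+\varepsilon\mathcal N+\|Z\|_s+\|\dot Z\|_s\big)\le C(\mathcal H+\delta\mathcal N).$$

We have shown that $\mathcal N\le C(\mathcal H+\delta\mathcal N)$, so $\mathcal N\le C\mathcal H$ for small $\delta$. By (4.16) and Gronwall's inequality,

$$\mathcal N\le C\quad\text{on }[0,T']. \tag{4.17}$$

### 4.5. The Difference Energy

We compare $X$ with the corrected flow $Y-\varepsilon F^0$. Take

$$\xi=X-Y+\varepsilon F^0,\qquad \phi=F-F^0,\qquad \eta=Z-Y,\qquad p=\Phi-\Phi^0-F\cdot\eta.$$

Subtracting the two systems (1.4) gives (4.10), with

$$R_0=\varepsilon\ddot F^0,\qquad R_1=(\nabla\eta)^T\phi,\qquad R_2=\operatorname{cof}B:\nabla\eta.$$

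Expanding $\det(B-\nabla\eta)=1$ shows that $R_2-(\mu-1)$ is a polynomial in $B$ and $\nabla\eta$ which is at least quadratic in $\nabla\eta$. Therefore

$$|\dot R_2|\le C|\nabla\eta|\big(|\nabla\eta|+|\nabla\dot\eta|\big).$$

Put $e^2=\mathcal E^2+\varepsilon^2$. By (1.6), (4.1) and (4.13), $e(0)\le C\varepsilon$. Since $\dot\phi$ is bounded, Lemma 4.1 gives

$$\|\eta\|+\|\dot\eta\|+\delta\|\phi\|\le Ce.$$

Poincaré's inequality with a boundary term gives $\|p\|\le C(\|\sigma\|+\|R_1\|+\mathcal E)\le Ce/\delta$. By (4.17), $\eta$ and $\dot\eta$ are bounded in $H^s$. Interpolation yields

$$\|\nabla\eta\|_{L^\infty}\le Ce^{1-\frac{d+2}{2s}},\qquad \|\nabla\eta\|+\|\nabla\dot\eta\|\le Ce^{1-\frac1s}.$$

Let $\nu=1-\frac{d+4}{2s}$, which exceeds $\frac12$ because $s\ge d+5$. As long as $e\le1$, (4.11) becomes

$$\frac d{dt}e^2\le Ce^2\big(1+\delta^{-1}e^\nu\big).$$

While $e^\nu\le\delta$, Gronwall's inequality gives $e\le C\varepsilon$. Since $(C\varepsilon)^\nu<\delta$ for small $\delta$, this bound holds on all of $[0,T']$. It implies (1.8) there.

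*Completion of the proof of Theorem 1.4.* Interpolating between (1.8) and (4.17) shows that the first quantity in (4.2) tends to zero with $\delta$, uniformly in $T'$. Also $\varepsilon\mathcal N\le C\varepsilon$. Both inequalities in (4.2) are thus strictly improved for small $\delta$. They hold strictly at $t=0$, so by continuity they hold on $[0,T]\cap[0,T_*)$.

They also bound the three quantities in (1.5). Hence $T_*>T$, and (1.7) and (1.8) hold on $[0,T]$. ∎

### 4.6. Less Prepared Data

It remains to prove Proposition 1.5(4). Put $f_0=\operatorname{tr}(\nabla v_0)^2$, choose a positive constant $\lambda>\max f_0$, and take

$$v_0^\delta=v_0,\qquad \rho_0^\delta=1+\varepsilon(f_0+\lambda).$$

These data are admissible for small $\delta$, by Theorem 1.2(2) and Hopf's lemma.

Suppose that, along a sequence $\delta\to0$, the solutions exist on $[0,\pi\delta]$ with $\nabla v$ and $\nabla^2q$ uniformly bounded. This would follow from the conclusions of Theorem 1.4. Then $\dot f$ is bounded, and (4.4) gives

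$$\varepsilon\ddot r+r=f_0+O(\delta),\qquad r(0)=f_0+\lambda+O(\varepsilon),\qquad \dot r(0)=0.$$

Hence $r=f_0+\lambda\cos(t/\delta)+O(\delta)$ on this interval. At $t=\pi\delta$, (4.3) gives

$$\Delta q\circ X=f_0-\lambda+O(\delta)<0.$$

This contradicts $\int_{\Omega_t}\Delta q=\int_{\partial\Omega_t}\partial_nq>0$. ∎
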